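\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Hk}{{\mathcal H}}
\newcommand{\Ok}{{\mathcal O}}
\newcommand{\mk}{{\mathfrak m}}
\newcommand{\Lam}{\Lambda}
\newcommand{\Gam}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\sms}{\setminus}

\begin{document}

\title[Visibility in positive characteristic]{Visibility for purely
unrectifiable sets in the plane over a field of Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct an Ahlfors regular, purely unrectifiable 1-set in the plane
over $\F_q((t))$ which is visible from every one of its points. Thus the
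almost everywhere invisibility asked about by Marstrand and Mattila fails
over every local field of positive characteristic. We also determine, by a
series test, the Hausdorff measures for which it holds. The problem in the
real plane remains open.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

Let $K=\F_q((t))$ be the field of formal Laurent series over a finite field,
with $|t|=q^{-1}$, and equip $K^2$ with the maximum norm. For $s\in K$ and
$a=(a_1,a_2)\in K^2$ consider the linear and the radial projection
$$
p_s(x,y)=x+sy,\qquad
P_a(x,y)=\frac{x-a_1}{a_2-y}\in K\cup\{\infty\}.
$$
The fibers of $p_s$ are the lines of direction $s$, and $P_a(z)$ is the
direction of the line joining $a$ to $z\ne a$.

We write $\Hk^1$ for one-dimensional Hausdorff measure, in $K$ and in $K^2$.
A 1-{\em set} is a Borel set of positive and finite $\Hk^1$ measure. A set
$\Lam$ is {\em visible from $a$} if $P_a(\Lam\sms\{a\})\cap K$ has positive
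measure, and {\em invisible from $a$} otherwise.

\begin{theorem}\label{th-main}
There is a compact, Ahlfors regular, purely unrectifiable 1-set
$\Lam\subset K^2$ which is visible from every $a\in\Lam$. In fact,
$\Hk^1(p_s\Lam)=0$ for almost every $s$, while $P_a(\Lam\sms\{a\})$ has
nonempty interior for every $a\in\Lam$.
\end{theorem}

Here {\em Ahlfors regular} means that $\Hk^1(\Lam\cap B(a,r))$ is comparable
to $r$, uniformly in $a\in\Lam$ and $0<r\le1$. A {\em Lipschitz graph} is the
image of $\{(x,\varphi(x)):\,x\in X\}$ under an invertible affine map, where
$X\subset K$ and $\varphi:X\to K$ is Lipschitz. A set is {\em purely
unrectifiable} if it meets every Lipschitz graph in a set of zero $\Hk^1$
measure.

In the real plane, almost all orthogonal projections of a purely
unrectifiable 1-set are null, by the theorem of Besicovitch \cite{besi}.
Marstrand \cite[Theorem VI]{mars} showed in 1954 that the points from which
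such a set is visible form a set of dimension at most one, and that
dimension one can occur. He asked whether this set can have positive length.
Mattila \cite[Problem 12]{matsurv} asked, in particular, whether a purely
unrectifiable 1-set has to be invisible from almost all of its own points;
see also \cite{OS,orp}. Simon and Solomyak \cite{SS} proved that a purely
unrectifiable self-similar 1-set with the Open Set Condition is invisible
from every point, and Bond, {\L}aba and Zahl \cite{BLZ} obtained
quantitative versions. The other half of Mattila's problem, which concerns
arbitrary 1-sets, was answered negatively by Cs\"ornyei and Preiss \cite{CP}.

The strongest general result known to us is that of Mattila
\cite[Theorem 5.1]{matcap}: the set of points from which a purely
unrectifiable 1-set is visible has zero 1-capacity (see also \cite{cs}). Our
second theorem shows that in $K^2$ the threshold given by capacity is the
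true one. Let $\Hk^h$ denote the Hausdorff measure with gauge $h$.

\begin{theorem}\label{th-gauge}
Let $h:(0,1]\to(0,\infty)$ be such that $h(r)/r$ is nondecreasing and
$h(r)/r^2$ is nonincreasing.

{\rm (i)} If $\sum_{k\ge1} q^kh(q^{-k})<\infty$, then every purely
unrectifiable 1-set in $K^2$ is invisible from $\Hk^h$ almost every point.

{\rm (ii)} If $\sum_{k\ge1} q^kh(q^{-k})=\infty$, then there is an Ahlfors
regular, purely unrectifiable 1-set in $K^2$ which is visible from every
point of a compact set of positive $\Hk^h$ measure.
\end{theorem}

The choice $h(r)=r$ answers Marstrand's question over $K$. The choice
$h(r)=r/\log(e/r)$ shows that the set of viewpoints need not even have
$\sigma$-finite length.

We stress that we do not settle the questions of Marstrand and Mattila in
$\R^2$. The field $K$ is a standard multi-scale model for problems on lines
and projections; see \cite{EOT,DH,fraser,caruso,HW}. The classical proofs of
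the Besicovitch projection theorem and of the capacity bound carry over to
it, as we check in Section~\ref{sec-conv}. Thus a proof of invisibility in
$\R^2$ would need an ingredient which distinguishes $\R$ from $K$.


\section{Preliminaries}

Let $\Ok=\F_q[[t]]$ and $\mk=t\Ok$. All balls are closed and have radii in
$q^{\Z}$. Two balls are nested or disjoint, and a set of positive finite
diameter $r$ lies in a ball of radius $r$. On $K$, the measure $\Hk^1$ is the
Haar measure which gives mass $r$ to a ball of radius $r$; integrals over $K$
refer to it. The words {\em subspace} and {\em linear functional} always
refer to the structure of a vector space over $\F_q$.

We say that $E\subset K^2$ has {\em null projections} if $\Hk^1(p_sE)=0$ for
almost every $s\in K$. This property is invariant under invertible affine
maps, since they act on directions by M\"obius transformations. A set with
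null projections is purely unrectifiable, because $p_s$ is bi-Lipschitz on
the graph of a Lipschitz function whenever $|s|$ is small enough.

For $k\ge0$ put
$$
R_k=t^k\Ok\times t^{k+1}\Ok,\qquad R=R_1.
$$
A {\em $k$-box} is a coset of $R_k$. It consists of $q^2$ boxes of the next
level, its {\em children}. According to their first coordinates, the
children fall into $q$ {\em columns} of $q$ children each. A {\em figure of
level $k\ge1$} is a nonempty union of $k$-boxes contained in $R$; the level
is regarded as part of the data.

A sequence of integers $m=(m_k)_{k\ge1}$ is {\em admissible} if
\begin{equation}\label{eq-adm}
m_1=0,\qquad m_{k+1}-m_k\in\{0,1\},\qquad \sum_k q^{-m_k}=\infty.
\end{equation}
From a figure of level $k$ we obtain a figure of level $k+1$ by keeping
exactly $q^{m_{k+1}-m_k}$ children in every column of every box. The result
of one or more such steps is called an {\em $m$-refinement}. For
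Theorem~\ref{th-main} only $m\equiv0$ is needed; we then speak of
$0$-refinements.

A figure $A$ of level $k$ is a {\em staircase} if
\begin{itemize}
\item[(S1)] it has exactly one $k$-box above each ball of radius $q^{-k}$ in
$\mk$;
\item[(S2)] for $1\le j\le k$, every $j$-box which meets $A$ contains at
least $q^{k-j-1}$ of the $k$-boxes of $A$.
\end{itemize}
The box $R$ is a staircase of level $1$, and a $0$-refinement of a staircase
is a staircase.

The affine isometry
$$
\tau(u,w)=(w,\,1-u-w)
$$
has order three, and the sets $R,\tau R,\tau^2R$ are at distance $1$ from
each other. We will look at $R$ from points of $\tau R$. For $b=(u,w)\in R$
write $P^b=P_{\tau b}$, so that
\begin{equation}\label{eq-Pb}
P^b(x,y)=\frac{x-w}{1-u-w-y}\in\mk\qquad\mbox{for}\ (x,y)\in R.
\end{equation}

\begin{lemma}\label{lem-box}
Let $b\in R$.

{\rm (a)} The image of a $k$-box $Q\subset R$ under $P^b$ is a ball of radius
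$q^{-k}$, and every nonempty horizontal section of $Q$ has the same image. In
particular, $P^b(R)=\mk$.

{\rm (b)} If $A'$ is a $0$-refinement of a figure $A$, then $P^b(A')=P^b(A)$.
\end{lemma}

{\em Proof.} Let $z=(x,y)$ and $z'=(x',y')$ be in $Q$, and let $s=P^b(z)$.
The denominator in (\ref{eq-Pb}) has absolute value one, so
$$
|P^b(z')-P^b(z)|=|p_s(z'-\tau b)|=|(x'-x)+s(y'-y)|.
$$
This is at most $q^{-k}$, with equality if $z$ and $z'$ belong to different
columns. On a horizontal section of $Q$, the map $P^b$ is affine in $x$, with
a coefficient of absolute value one. This proves (a). It also follows that
$q$ children from different columns are mapped onto $q$ distinct balls of
radius $q^{-k-1}$. These fill $P^b(Q)$, which proves (b). \qed


\section{Proof of the main theorem}

The construction rests on two lemmas, which are proved in the next two
sections. The first one refines a figure so that, as seen from most points
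of a given horizontal line, it lies in a small additive group of directions.

\begin{lemma}[Subgroup Lemma]\label{lem-sub}
Let $m$ be admissible, let $B$ be a figure, $c\in t^2\Ok$, and $\eps>0$.
There exist an $m$-refinement $B'$ of $B$ and open subspaces $H_x\subset\mk$,
depending on $x\in\mk$ in a locally constant way, such that
$$
P^b(x,c)\in H_x\ \ \mbox{for all}\ b\in B',\ x\in\mk,
\qquad\mbox{and}\qquad \int_\mk\Hk^1(H_x)\,dx\le\eps.
$$
\end{lemma}

The second one breaks up a horizontal segment in such a way that its
projections are unchanged in a given group of directions and become small in
most other directions.

\begin{lemma}[Comb Lemma]\label{lem-comb}
Let $N\ge1$, $\eps>0$, and let $H$ be a subspace with
$t^N\Ok\subset H\subset\mk$. There is a locally constant function
$f:\Ok\to\mk$ such that the maps $\Phi_s(\xi)=\xi+sf(\xi)$ satisfy
\begin{gather}
\Phi_s(\Ok)=\Ok\quad\mbox{for every}\ s\in H,\label{eq-c1}\\
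\int_{|s|\le q^N}\Hk^1(\Phi_s(\Ok))\,ds\le\Hk^1(H)+\eps,\label{eq-c2}
\end{gather}
and such that for every $j\ge0$ and every $j$-box $Q$ meeting the graph of
$f$,
\begin{equation}\label{eq-c3}
\Hk^1\{\xi\in\Ok:\ (\xi,f(\xi))\in Q\}\ge q^{-j-1}.
\end{equation}
\end{lemma}

Together they give the inductive step.

\begin{prop}\label{prop-step}
Let $m$ be admissible, let $A$ be a staircase, $B$ a figure, and $n\ge1$.
There exist a staircase $A'\subset A$ of higher level and an $m$-refinement
$B'$ of $B$ such that
\begin{gather}
P^b(A')=P^b(A)\quad\mbox{for every}\ b\in B',\label{eq-s1}\\
\int_{|s|\le q^n}\Hk^1(p_sA')\,ds\le 1/n.\label{eq-s2}
\end{gather}
\end{prop}

{\em Proof of Theorem~\ref{th-main} assuming Proposition~\ref{prop-step}.}
We repeatedly shrink three staircases $A_0,A_1,A_2$, indexed mod $3$, keeping
the property
\begin{equation}\label{eq-inv}
P^b(A_i)=\mk\quad\mbox{for all}\ b\in A_{i+1},\ \ i=0,1,2.
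\end{equation}
Initially all three are equal to $R$, and (\ref{eq-inv}) holds by
Lemma~\ref{lem-box}(a). At step $n$ let $i\equiv n\pmod 3$, apply the
proposition to $(A,B)=(A_i,A_{i+1})$ with $m\equiv0$, and replace this pair
by $(A',B')$. Then (\ref{eq-inv}) persists for the index $i$ by
(\ref{eq-s1}), and for $i+1$ by Lemma~\ref{lem-box}(b). It persists for $i+2$
because $A_{i+2}$ is unchanged and $A_i$ has decreased.

Let $E_i$ be the intersection of the successive versions of $A_i$. It has
null projections by (\ref{eq-s2}). By (\ref{eq-inv}) and compactness,
\begin{equation}\label{eq-lim}
P^b(E_i)=\mk\quad\mbox{for all}\ b\in E_{i+1}.
\end{equation}
The levels tend to infinity, so by (S1) the compact set $E_i$ is the graph of
a function on $\mk$. Let $\mu_i$ be the lift of $\Hk^1|_\mk$ to this graph.
By (S1) and (S2),
$$
q^{-j-1}\le\mu_i(Q)\le q^{-j}\quad
\mbox{for every $j$-box $Q$ meeting $E_i$},\ j\ge1.
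$$
Since $p_0$ is 1-Lipschitz and $j$-boxes have diameter $q^{-j}$, we get
$\mu_i\le\Hk^1|_{E_i}\le q\mu_i$. A ball of radius $q^{-j}$ is a union of $q$
boxes of level $j$, hence $E_i$ is Ahlfors regular.

Now put
$$
\Lam=E_0\cup\tau E_1\cup\tau^2E_2.
$$
This set is compact and Ahlfors regular. It has null projections, so it is
purely unrectifiable. Every $a\in\Lam$ can be written as $a=\tau^i(\tau b)$
with $b\in E_{i+1}$. By (\ref{eq-lim}), the set $P_a(\tau^iE_i)$ is a
M\"obius image of $\mk$, so it is open and nonempty. \qed

\medskip

{\em Proof of Theorem~\ref{th-gauge}{\rm(ii)} assuming
Proposition~\ref{prop-step}.}
Let $\theta_k=q^kh(q^{-k})$ and
$m_k=\lceil\log_q(\theta_1/\theta_k)\rceil$. The assumptions on $h$ give
$1\le\theta_k/\theta_{k+1}\le q$ and $\sum\theta_k=\infty$, so $m$ is
admissible. Start with $A=B=R$ and apply the proposition for $n=1,2,\ldots$,
each time replacing $(A,B)$ by $(A',B')$. Let $E$ and $F$ be the two
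intersections. As above, $E$ is an Ahlfors regular 1-set with null
projections, and $P_a(E)=\mk$ for every $a\in\tau F$.

Each $k$-box meeting $F$ has exactly $q^{1+m_{k+1}-m_k}$ children meeting
$F$. Hence $F$ carries a probability measure which gives mass $q^{1-k-m_k}$
to each such box. A ball of radius $q^{-k}$ then has mass at most
$q^{2-k-m_k}\le q^2\theta_1^{-1}h(q^{-k})$, and therefore
$\Hk^h(\tau F)=\Hk^h(F)>0$. \qed

\medskip

{\em Proof of Proposition~\ref{prop-step}.}
The idea is as follows. For radial projections, $A$ is equivalent to finitely
many horizontal segments. We refine $B$ once for each of them, using the
Subgroup Lemma. Then all lines which join $\tau B'$ to a given short piece of
a segment have their directions in one group, which is small for most pieces.
We replace each piece by a comb adapted to its own group. Every one of these
lines still meets the set, although most linear projections become small.

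\smallskip

Let $k$ be the level of $A$, and let $\eps=1/(2n)$. By (S1) there is a
function $g_0:\mk\to t^2\Ok$, constant on balls of radius $q^{-k}$, whose
graph $G_0$ lies in $A$. By Lemma~\ref{lem-box}(a),
\begin{equation}\label{eq-G0}
P^b(G_0)=P^b(A)\quad\mbox{for all}\ b\in R.
\end{equation}
Apply Lemma~\ref{lem-sub} successively to the finitely many values $c$ of
$g_0$, each time refining the figure obtained before, with $\eps$ divided by
the number of these values. For each $x$ retain the subspace which belongs
to $c=g_0(x)$. We obtain an $m$-refinement $B'$ of $B$ and a locally constant
family of open subspaces $H_x\subset\mk$ with
\begin{equation}\label{eq-Hx}
P^b(x,g_0(x))\in H_x\quad(b\in B',\ x\in\mk),\qquad
\int_\mk\Hk^1(H_x)\,dx\le\eps.
\end{equation}

Choose $r\ge k$ so that $H_x$ takes a constant value $H_I$ on each ball
$I=x_I+t^r\Ok$ in $\mk$. Choose $N\ge n$ so that $t^N\Ok\subset H_I$ for all
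$I$. Let $f_I$ be given by Lemma~\ref{lem-comb} for $N$, $\eps$ and $H_I$,
and define
$$
g(x_I+t^r\xi)=g_0(x_I)+t^rf_I(\xi),\qquad\xi\in\Ok.
$$
Then $|g-g_0|\le q^{-r-1}$, so the graph $G$ of $g$ lies in $A$. Its part
$G_I$ above $I$ satisfies
\begin{equation}\label{eq-GI}
p_s(G_I)=x_I+sg_0(x_I)+t^r\{\xi+sf_I(\xi):\ \xi\in\Ok\}.
\end{equation}

Let $b\in B'$ and $s\in P^b(A)$. By (\ref{eq-G0}) we have $s=P^b(x,g_0(x))$
for some $x$, which lies in one of the balls $I$. Then $s\in H_I$ by
(\ref{eq-Hx}), and (\ref{eq-c1}) and (\ref{eq-GI}) give
$$
p_s(\tau b)=x+sg_0(x)\in p_s(G_I).
$$
This means that $s\in P^b(G)$. Thus $P^b(G)=P^b(A)$ for all $b\in B'$. On the
other hand, by (\ref{eq-c2}), (\ref{eq-Hx}) and (\ref{eq-GI}),
$$
\int_{|s|\le q^n}\Hk^1(p_sG)\,ds\le\sum_I q^{-r}\bigl(\Hk^1(H_I)+\eps\bigr)
\le2\eps.
$$

It remains to thicken $G$. Choose $r'\ge r$ such that $g$ is constant on
balls of radius $q^{-r'}$, and put $l=r'+n$ and $A'=G+R_l$. Since
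$G\subset A'\subset A$, we have (\ref{eq-s1}). The set $p_sG$ is invariant
under translations by $t^{r'}\Ok$, and this group contains $p_sR_l$ when
$|s|\le q^n$. Hence $p_sA'=p_sG$ for such $s$, and (\ref{eq-s2}) follows.

The figure $A'$ has level $l$ and satisfies (S1). Condition (S2) asks that
$$
\Hk^1\{x:\ (x,g(x))\in Q\}\ge q^{-j-1}
$$
for every $j$-box $Q$ meeting $G$, where $1\le j\le l$. For $j\ge r$ this is
(\ref{eq-c3}), rescaled. For $j\le r$ the set on the left does not change if
$g$ is replaced by $g_0$. Its measure is therefore $q^{-j}$ if $k\le j\le r$,
and at least $q^{-j-1}$ if $j\le k$, by (S2) for $A$. \qed


\section{Proof of the subgroup lemma~\ref{lem-sub}}

Let $k$ be the level of $B$. For $x\in\mk$ put $\pi_x(U,V)=xU-V$, and note
that $\pi_x(R_l)=t^{l+1}\Ok$.

\smallskip

{\sc Claim.} {\em There are subspaces
$R_k=\Gam_k\supset\Gam_{k+1}\supset\cdots$ such that $\Gam_{l+1}$ is an
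$m$-refinement of $\Gam_l$ of level $l+1$, and}
$$
\alpha_l:=\int_\mk\Hk^1(\pi_x\Gam_l)\,dx\to0\quad\mbox{as}\ l\to\infty.
$$

Suppose that $\Gam_l$ has been chosen; it contains $R_l$. If $m_{l+1}=m_l+1$,
all children are kept and $\Gam_{l+1}=\Gam_l$. Suppose that $m_{l+1}=m_l$.
Let $e=(0,t^{l+1})$, and let $\omega$ be a linear functional on the finite
space $\Gam_l/R_{l+1}$ with $\omega(e)=1$. We take for $\Gam_{l+1}$ the
preimage of $\ker\omega$ in $\Gam_l$. The children in one column differ by
$\F_q$-multiples of $e$, so exactly one of them is kept, as required.

To select $\omega$, fix $x\in\mk$ and write $\lambda(x)=\Hk^1(\pi_x\Gam_l)$.
Let $W_x$ be the kernel of the surjection
$$
\Gam_l/R_{l+1}\longrightarrow\pi_x\Gam_l/t^{l+2}\Ok
$$
induced by $\pi_x$. These two spaces have $q^{l-k+m_l-m_k+2}$ and
$\lambda(x)q^{l+2}$ elements, so $\#W_x\le q^{m_l}/\lambda(x)$. Moreover
$e\notin W_x$, because $\pi_xe=-t^{l+1}$. Therefore, if $\omega$ is chosen
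uniformly subject to $\omega(e)=1$, it vanishes on $W_x$ with probability
$1/\#W_x$. In that event $\pi_x\Gam_{l+1}$ has index $q$ in $\pi_x\Gam_l$.
Thus the expectation of $\Hk^1(\pi_x\Gam_{l+1})$ is at most
$\lambda(x)-\frac12q^{-m_l}\lambda(x)^2$. Integrating in $x$ and using the
Cauchy--Schwarz inequality, we find $\omega$ for which
\begin{equation}\label{eq-rec}
\alpha_{l+1}\le\alpha_l-\tfrac12\,q^{-m_l}\alpha_l^2.
\end{equation}
The sum of $q^{-m_l}$ over the indices with $m_{l+1}=m_l+1$ is at most
$\sum_{j\ge0}q^{-j}$. By (\ref{eq-adm}), the sum over the remaining indices
diverges. Since $\alpha_l$ is nonincreasing, (\ref{eq-rec}) forces
$\alpha_l\to0$. This proves the claim. \qed

\smallskip

Next we send the line $y=c$ to infinity. Define
$$
\Psi(u,w)=(U,V)=\Bigl(\frac{1}{1-c-u-w},\ \frac{w}{1-c-u-w}\Bigr).
$$
By (\ref{eq-Pb}),
\begin{equation}\label{eq-Psi}
P^b(x,c)=\pi_x(\Psi b)\quad\mbox{for}\ b\in R,\ x\in\mk.
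\end{equation}
The map $\Psi$ is a bijection of $R$ onto $(1,0)+R$, with inverse $w=V/U$,
$u=1-c-(1+V)/U$. For two points of $R$ we have
$$
U-U'=UU'\bigl((u-u')+(w-w')\bigr),\qquad V-V'=U(w-w')+w'(U-U').
$$
Hence $\Psi$ maps each $j$-box into a $j$-box, and two points of a $j$-box
lie in the same column if and only if their images do. As $\Psi$ is onto, and
$R$ and $(1,0)+R$ contain equally many $j$-boxes, $\Psi$ maps boxes onto
boxes and columns onto columns.

Let $b_1,\ldots,b_J$ be points chosen one from each $k$-box of $B$. For
$l>k$, the set
$$
B'=\Psi^{-1}\Bigl(\bigcup_{i=1}^J(\Psi b_i+\Gam_l)\Bigr)
$$
is then an $m$-refinement of $B$. Let $S\subset\Ok\times t^2\Ok$ be the
subspace spanned by $\Gam_l$ and $\Psi b_1,\ldots,\Psi b_J$, and put
$H_x=\pi_xS$. This is a subspace of $\mk$ which contains $t^{l+1}\Ok$, so it
depends only on $x$ modulo $t^{l+1}\Ok$. By (\ref{eq-Psi}) it contains
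$P^b(x,c)$ for every $b\in B'$. Finally, $S$ is a union of at most $q^J$
cosets of $\Gam_l$, and $J$ does not depend on $l$. Thus
$$
\int_\mk\Hk^1(H_x)\,dx\le q^J\alpha_l\le\eps
$$
if $l$ is large enough. \qed


\section{Proof of the comb lemma~\ref{lem-comb}}

The set $t^{-N}\Ok\sms H$ is a finite union of cosets $C$ of $t^N\Ok$. For
each of them choose a linear functional $\chi_C:K\to\F_q$ with
$$
\chi_C=0\ \mbox{on}\ H,\qquad\chi_C=-1\ \mbox{on}\ C.
$$
Let $\nu_C$ be the largest integer $\nu$ such that $\chi_C(t^\nu)\ne0$. In
other words, $\nu_C$ is the position of the last digit on which $\chi_C$
depends. We have $-N\le\nu_C<N$.

Let $d$ and $L$ be large integers. Form an index set $\{1,\ldots,T\}$ out of
blocks of $d$ consecutive integers, with $L$ blocks assigned to each coset
$C$. Put $\chi_i=\chi_C$ if $i$ lies in a block of $C$, and define
$$
n_i=2^iN,\qquad\ell_i(\xi)=\chi_i(t^{-n_i}\xi),\qquad
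f(\xi)=\sum_{i=1}^T\ell_i(\xi)\,t^{n_i}.
$$
The differences $n_i-n_j$, $i>j$, are distinct and at least $2N$. The
function $f$ is locally constant and $|f|\le q^{-2N}$, so
$\Phi_s(\Ok)\subset\Ok$ for $|s|\le q^N$. We consider only such $s$.

\smallskip

{\em Proof of {\rm(\ref{eq-c1})}.} Let $\ell=(\ell_1,\ldots,\ell_T)$. Then
\begin{equation}\label{eq-M}
\ell(\Phi_s\xi)=M(s)\,\ell(\xi),\qquad\mbox{where}\quad
M(s)_{ij}=\delta_{ij}+\chi_i(st^{n_j-n_i}).
\end{equation}
If $j>i$, then $st^{n_j-n_i}\in t^N\Ok\subset H$. So the matrix $M(s)$ is
lower triangular, with diagonal entries $1+\chi_i(s)$. For $s\in H$ it is
invertible. Given $\eta\in\Ok$, solve $M(s)v=\ell(\eta)$ in $\F_q^T$ and put
$\xi=\eta-s\sum_jv_jt^{n_j}\in\Ok$. Then
$$
\ell(\xi)=\ell(\eta)-(M(s)v-v)=v,
$$
and hence $\Phi_s(\xi)=\eta$.

\smallskip

{\em Proof of {\rm(\ref{eq-c2})}.} The last digit on which $\ell_i$ depends
has its position in $[n_i-N,n_i+N)$. These positions are distinct and
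positive, so $\ell$ maps $\Ok$ onto $\F_q^T$. By (\ref{eq-M}),
\begin{equation}\label{eq-rank}
\Hk^1(\Phi_s(\Ok))\le q^{\,{\rm rank}\,M(s)-T}.
\end{equation}
Suppose that $M(s)_{ij}=0$ for all $i,j$ in one block
$\{\beta+1,\ldots,\beta+d\}$. By triangularity, the first $\beta+d$ rows are
then supported in the first $\beta$ columns. So the rank is at most $T-d$.

Let $s$ be uniformly distributed in a coset $C$. Its digits in positions
$\ge N$ are independent and uniform. In the blocks of $C$, the diagonal
entries of $M(s)$ vanish. An entry below the diagonal in such a block equals
$\chi_C(st^{n_j-n_i})$, and the last digit of $s$ on which it depends has
position $\nu_C+n_i-n_j\ge N$. These positions are distinct, so all these
entries are independent and uniform in $\F_q$. Hence the probability that
none of the $L$ blocks of $C$ vanishes is $(1-q^{-d(d-1)/2})^L$. By
(\ref{eq-rank}), the integral in (\ref{eq-c2}) is at most
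$$
\Hk^1(H)+q^N\Bigl(q^{-d}+\bigl(1-q^{-d(d-1)/2}\bigr)^L\Bigr).
$$
It suffices to choose first $d$ and then $L$ large enough.

\smallskip

{\em Proof of {\rm(\ref{eq-c3})}.} Since $f$ is additive, we need to show that
$\{\xi\in t^j\Ok:\ |f(\xi)|\le q^{-j-1}\}$ has measure at least $q^{-j-1}$.
The terms of $f$ with $n_i\le j-N$ vanish on $t^j\Ok$, and those with $n_i>j$
have absolute value at most $q^{-j-1}$. At most one index $i$ remains, and
the kernel of $\ell_i$ has index at most $q$ in $t^j\Ok$. \qed


\section{Proof of Theorem~\ref{th-gauge} in the convergent case}
\label{sec-conv}

The arguments in this section are classical, and we only adapt them to $K$.
The first is that of Besicovitch \cite{besi}; compare
\cite[Chapters 15 and 18]{mattila}.

\begin{prop}\label{prop-besi}
A purely unrectifiable 1-set $E\subset K^2$ has null projections.
\end{prop}

{\em Proof.} Projections take null sets to null sets, so we may assume that
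$E$ is compact. Since the coordinates can be interchanged, it is enough to
consider $s\in\Ok$. Put $\mu=\Hk^1|_E$. For an integer $M\ge1$, let $Z_M$ be
the Borel set of pairs $(z,s)\in E\times\Ok$ such that
\begin{itemize}
\item[(1)] $\mu\{z':\ |p_s(z'-z)|\le r\}\le Mr$ for all $r\in q^\Z$;
\item[(2)] $p_sz'\ne p_sz$ whenever $z'\in E$ and $0<|z'-z|\le1/M$.
\end{itemize}
For fixed $s$, the maximal function of the measure $\mu\circ p_s^{-1}$ is
finite almost everywhere in $K$. Also, almost every fiber of $p_s$ meets $E$
in a finite set; this follows from Fatou's lemma, applied to finer and finer
covers of $E$ with bounded sums of diameters. Thus the points $z\in E$ with
$(z,s)\notin\bigcup_MZ_M$ project to a null set. By Fubini's theorem, it
suffices to show that $(\mu\times\Hk^1)(Z_M)=0$ for every $M$.

Suppose that this fails for some $M$, and let $T_z=\{s:\ (z,s)\in Z_M\}$. By
the density theorem, there are a ball $I\subset\Ok$, of radius $\rho$ say,
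and a Borel set $E'\subset E$ with $\mu(E')>0$, such that
$$
\Hk^1(I\sms T_z)<\frac{\rho}{4qM}\quad\mbox{for all}\ z\in E'.
$$
Applying an isometry $(x,y)\mapsto(x+s_0y,y)$, we may assume that $0\in I$.
For $z=(x,y)$ consider the cone
$$
X(z,r)=\{(x',y'):\ 0<|y'-y|\le r,\ \ |x'-x|\le\rho|y'-y|\}.
$$
We claim that
\begin{equation}\label{eq-cone}
\mu(X(z,r))\le\rho r/4\quad\mbox{for}\ z\in E',\ r\in q^\Z,\ r\le1/M.
\end{equation}
Indeed, enclose $I\sms T_z$ in an open subset of $I$ of measure less than
$\rho/(4qM)$, and split this set into maximal balls $D$. By maximality, each
$D$ is within distance $q\Hk^1(D)$ of some $s_D\in T_z$. If
$z'\in E\cap X(z,r)$, then $P_z(z')$ belongs to one of the balls $D$ by (2),
and then $|p_{s_D}(z'-z)|\le q\Hk^1(D)r$. Using (1) and summing over $D$, we
get (\ref{eq-cone}).

Let $Q\subset K^2$ be a ball of radius $\delta\le1/M$. The points
$z\in E'\cap Q$ for which $X(z,\delta)$ misses $E'$ form a Lipschitz graph,
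so they have measure zero. For any other $z=(x,y)\in E'\cap Q$, choose
$z^*=(x^*,y^*)\in E'\cap X(z,\delta)$ with $r=|y^*-y|$ maximal, and consider
the strip
$$
S_z=\{(x',y'):\ |x'-x|\le\rho r\}.
$$
If $(x',y')\in E'\cap Q\cap S_z$, then $|y'-y|\le r$ by maximality. So $y'$
is at distance exactly $r$ from $y$ or from $y^*$, and
$(x',y')\in X(z,r)\cup X(z^*,r)$. By (\ref{eq-cone}), the measure of
$E'\cap Q\cap S_z$ is at most half of the width $\rho r$ of the strip. The
maximal strips are disjoint and have total width at most $\delta$. Hence
$\Hk^1(E'\cap Q)\le\delta/2$. This holds for all small balls, so
$\Hk^1(E')\le\frac12\Hk^1(E')$, a contradiction. \qed

\medskip

{\em Proof of Theorem~\ref{th-gauge}{\rm(i)}.} We use the energy method of
Kaufman \cite{kauf}; compare \cite{matcap}. A set of zero length is invisible
from every point, so we may assume that our purely unrectifiable 1-set $E$ is
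compact. For a ball $Q$ and $n\ge1$, the measure of
$P_a(E\cap Q)\cap t^{-n}\Ok$ is an upper semicontinuous function of
$a\notin Q$. Hence the set of points from which $E$ is visible is
$\sigma$-compact. Suppose that it has positive $\Hk^h$ measure. Then so does
one of its compact subsets $F$. By Frostman's lemma, $F$ carries a
probability measure $\nu$ with $\nu(B(a,r))\le Ch(r)$ for $r\le1$. (The proof
in \cite[Theorem 8.8]{mattila} applies, with balls in place of dyadic cubes.)
The convergence of the series gives
$$
\iint|a-a'|^{-1}\,d\nu(a)\,d\nu(a')<\infty.
$$

For $z=(x,y)\ne0$ and $n\ge0$ we have
$$
\Hk^1\{s:\ |s|\le q^n,\ |p_sz|\le r\}\le q^nr/|z|.
$$
Indeed, if $|x|>q^n|y|$, then $|p_sz|=|z|$ for all $|s|\le q^n$. Otherwise
the set lies in a ball of radius at most $r/|y|\le q^nr/|z|$. Consequently,
$$
\sup_k\int_{|s|\le q^n}q^k\,
(\nu\times\nu)\{(a,a'):\ |p_s(a-a')|\le q^{-k}\}\,ds<\infty.
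$$
The integrand is the squared $L^2$ norm of the average of $\nu\circ p_s^{-1}$
over balls of radius $q^{-k}$, and it is nondecreasing in $k$. So
$\nu\circ p_s^{-1}$ has an $L^2$ density for almost every $s$. By
Proposition~\ref{prop-besi}, we get $\nu\{a:\ p_sa\in p_sE\}=0$ for almost
every $s$. By Fubini's theorem, $E$ is invisible from $\nu$ almost every
point, which contradicts the choice of $F$. \qed


\section{Concluding remarks}

Simon and Solomyak \cite[Section 5]{SS} deduced from invisibility that, for
the self-similar 1-sets without rotations or reflections covered by their
theorem, the projections of different pieces overlap in a set of zero natural
measure in almost every direction. For Ahlfors regular sets in $K^2$ the
overlap can be complete.

\begin{corollary}
There are disjoint compact Ahlfors regular 1-sets $E,F\subset K^2$ with null
projections, such that $p_sF\subset p_sE$ for every $s\in\mk$.
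\end{corollary}

{\em Proof.} Take $E=E_0$ and $F=\tau E_1$, and use (\ref{eq-lim}). \qed

\medskip

\noindent{\bf Remark 1.} Some ingredients have earlier counterparts.
Subspaces with null projections underlie the Kakeya set of Dummit and
Hablicsek \cite{DH}. The recursion (\ref{eq-rec}) is that of a critical
branching process; compare the random constructions of Peres and Solomyak
\cite{PeSo} and of Caruso \cite{caruso}. The use of arithmetic structure to
preserve special projections is familiar from Kenyon's study \cite{kenyon} of
the one-dimensional Sierpi\'nski gasket. The vanishing blocks in the Comb
Lemma play the role of the stacked cylinders in \cite{SS}.

\medskip

\noindent{\bf Remark 2.} The Subgroup Lemma uses the characteristic of $K$
twice. First, $K^2$ has compact subgroups of dimension one with null
projections. Second, finitely many vectors generate a finite group. Both
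statements are false in $\R^2$ and in $\Q_p^2$, and we do not know whether
Theorem~\ref{th-main} holds in either of these planes.


\end{document}
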